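# Finding and Counting Minimum $k$-Cuts: From Graph Size to Clique Minors

Claude

*Autonomous unpublished manuscript*

## Abstract

Which graphs make the minimum $k$-cut problem hard? The known exact algorithms for edge-weighted graphs take time $n^{\Omega(k)}$, and the problem is W[1]-hard, so in general the exponent of $n$ is expected to grow with $k$.

We show that large clique minors are the only obstacle. If the largest clique minor of a graph has $h$ vertices, then a minimum $k$-cut can be found deterministically in time $h^{O(k^2)}n^{O(1)}$, for arbitrary positive weights. We can list all minimum $k$-cuts in the same time per cut. With randomization we can count them exactly in time $h^{O(k^2\log^2k)}n^{O(1)}$, although even a cycle has $\binom nk$ of them.

Consequently, weighted $k$-cut is fixed-parameter tractable on every class that excludes a minor, and on every class whose clique minors have size $n^{o(1)}$. This threshold is tight, since on any other class the problem encodes $k$-Clique. The proof combines Thorup's tree packing with a new structure theorem, which shows how to collapse a graph along a prescribed spanning tree while keeping the degrees of all merged parts small.

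## 1 Introduction

In the $k$-Cut problem we are given a connected graph $G=(V,E,w)$ with $n$ vertices, $m$ edges and positive edge weights. The task is to partition $V$ into $k$ nonempty parts so that the edges between different parts have minimum total weight.

Most work on exact algorithms has concerned the exponent of $n$. Goldschmidt and Hochbaum [GH94] obtained time $n^{O(k^2)}$. Random contraction [KS96] and tree packing [Tho08] each give roughly $n^{2k}$. Gupta, Lee and Li [GLL19] went below this, to $n^{(1.981+o(1))k}$, by combining the two methods with extremal set theory. With Harris, they then reached $n^k(\log n)^{O(k^2)}$ [GHLL22]. Recent papers of Li and Vaughn [LV26] and Vaughn [Vau26] bring the time down to $k^{O(k^2)}n^{k-1}\log^{O(1)}n$.

On general graphs the exponent cannot be made constant unless FPT = W[1]. This was shown by Downey et al. [DEF+03], who also asked about planar graphs. Kawarabayashi and Thorup [KT11] answered their question for *unweighted* planar graphs. There the optimal cut has $O(k)$ edges, and they gave an algorithm parameterized by the number of cut edges.

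With weights, a minimum cut of a planar graph can already have $\Omega(n)$ edges, and that argument does not apply. Nor is tractability automatic, since the closely related Multiway Cut problem is W[1]-hard on planar graphs [Mar12]. *On which graphs, then, can the dependence on $k$ be removed from the exponent of $n$?*

We answer this question. Let $h=h(G)\ge2$ be the *Hadwiger number* of $G$, the largest integer such that $K_h$ is a minor of $G$. Our algorithms do not need to know $h$, and all constants hidden in $O(\cdot)$ are absolute.

**Theorem 1.1 (Finding and Listing).** *A minimum $k$-cut can be found deterministically in time $h^{O(k^2)}n^{O(1)}$. If there are $N$ minimum $k$-cuts, they can all be listed in time $N\cdot h^{O(k^2)}n^{O(1)}$.*

**Theorem 1.2 (Counting).** *A randomized algorithm computes the exact number of minimum $k$-cuts in time $h^{O(k^2\log^2k)}n^{O(1)}$, with error probability at most $n^{-2k}$.*

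For a class $\mathcal C$ of connected graphs, let $h_{\mathcal C}(n)$ be the largest Hadwiger number of a member with at most $n$ vertices.

**Corollary 1.3 (Classification).** *Consider weighted $k$-Cut on $\mathcal C$, with parameter $k$.*

1. *If $h_{\mathcal C}(n)=n^{o(1)}$, the problem is fixed-parameter tractable (FPT).*
2. *Otherwise, an FPT algorithm would solve $k$-Clique on $N$-vertex graphs in time $f(k)N^{O(1)}$, with polynomial advice, for infinitely many $N$. If a member of $\mathcal C$ together with a $K_N$ minor in it can be constructed in time $N^{O(1)}$, the problem is W[1]-hard.*

*In particular, unless FPT = W[1], the problem is FPT on the connected graphs of a minor-closed class if and only if the class omits some graph.*

The first case includes graphs of genus $n^{o(1)}$, and graphs obtained from a minor-free graph by adding $n^{o(1)}$ arbitrary vertices. The second includes graphs of maximum degree three, so sparsity alone is not enough.

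One gap remains. Our exponent of $h$ is $O(k^2)$, whereas the reduction from Clique only suggests a lower bound of $\Omega(k)$. In particular, we do not improve the worst-case bound for general graphs.

### 1.1 Our Techniques

As in [GLL19], we begin with a spanning tree $T$ from Thorup's packing, which the optimal cut crosses only $t=O(k)$ times. The algorithm of [GLL19] guesses one side of the cut at a time, and each guess costs a power of $n$. We never guess a side. Instead, we merge the vertices of $G$ step by step and run a dynamic program over the merges.

**A Simpler Case.** Suppose that $T$ is a Hamiltonian path. We keep a partition of $T$ into subpaths. Contracting them gives a minor of $G$, which has small average degree. So some two consecutive subpaths both have few neighbors, and we merge them. In this way every subpath with more than one vertex always has $h^{O(1)}$ neighbors.

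At every stage, the optimal cut splits at most $t$ of the subpaths. Split subpaths interact only if they are adjacent. It is therefore enough to solve one subproblem for each *connected* set of at most $t$ subpaths and each assignment of its neighbors to sides. There are only $n\cdot(ht)^{O(t)}$ such subproblems per stage.

**The General Case.** Now let $G$ be a grid with an added universal vertex, and let $T$ be the star at that vertex. Every merge along $T$ creates a part of huge degree, so we must merge siblings instead. A group of siblings need not be connected in $G$. After such merges the quotient is no longer a minor, and the degree argument fails.

We handle this in three steps.

1. We guess a polynomial amount of information and contract part of $T$. What remains decomposes into vertical paths, nested at most $t+1$ deep.
2. We construct a sequence of merges that respects these paths but ignores how they are attached to each other. Here we can keep the quotient a minor.
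3. We regroup the resulting parts so that each one hangs from a single vertex of $T$. This increases degrees by a factor $h^{O(1)}$ per level of nesting, which accounts for the exponent $k^2$.

Counting needs one more idea, because a cut may be found from many trees. We sample so few trees that the dynamic program can record how often a cut crosses *each* of them. Every cut can then be charged to a single tree.

**Connection to Twin-Width.** Merge sequences of small degree, and dynamic programs over connected sets of parts, come from Guillemot and Marx [GM14] and from the theory of twin-width [BKTW22, BGK+21]. Our sequences differ in that they must follow a prescribed tree. They also allow unmerged vertices to have arbitrary degree. This is what makes a bound polynomial in $h$ possible, since twin-width itself can be exponential in $h$ [BD23].

### 1.2 Other Related Work

The number of minimum $k$-cuts is at most $n^kk^{O(k^2)}$ [GHLL22], and Cong and Xu [CX26] give sharp exponents for near-minimum cuts. The strategy of optimizing over cuts that cross a tree few times goes back to Karger [Kar00]. Li [Li19] used heavy–light decompositions to simplify the tree in a $k$-cut algorithm for simple graphs, and our first step is in the same spirit.

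**Approximation algorithms.** The problem has a $2$-approximation [SV95], and this factor is optimal under the Small Set Expansion Hypothesis [Man17]. Bateni, Farhadi and Hajiaghayi [BFH19] give an approximation scheme for minor-free graphs.

**FPT algorithms.** Besides the exact algorithm of [KT11], there is a $(1+\varepsilon)$-approximation for general graphs in time $(k/\varepsilon)^{O(k)}n^{O(1)}$ [LSS20]. Exact optimization with arbitrary weights does not follow from either.

## 2 Preliminaries

**Notation.** Adding or comparing weights takes unit time. When we contract edges, we delete loops and keep parallel edges. Degrees always count distinct neighbors. For $U\subseteq V$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$.

A *labeling* is a map $\varphi:V\to[k]$. It *cuts* the edges whose ends have different labels, and its weight is the weight of those edges. Each $k$-cut corresponds to exactly $k!$ surjective labelings. A set is *mixed* if $\varphi$ is not constant on it. We write $\lambda_k$ for the weight of a minimum $k$-cut.

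For a partition $\mathcal P$ of $V$, the *quotient* $G/\mathcal P$ is the simple graph on the parts, in which two parts are adjacent if an edge of $G$ joins them.

**Tree packing and random trees.** We use the following published results.

**Theorem 2.1** ([Tho08]). *In polynomial time one can compute a collection $\mathcal T$ of spanning trees such that every minimum $k$-cut contains, on average over $T\in\mathcal T$, at most $2k$ edges of $T$.*

**Theorem 2.2** ([KS96]). *There are at most $n^{2k}$ minimum $k$-cuts.*

**Theorem 2.3** ([CVZ10]). *Given $x\in[0,1]^E$ as a convex combination of spanning trees, one can sample in polynomial time a spanning tree $T$ with $\Pr[F\subseteq E(T)]\le\prod_{e\in F}x_e$ for all $F\subseteq E$.*

**Sparsity.** This is the only property of the Hadwiger number that the algorithms use.

**Theorem 2.4** ([Kos84, Tho84]). *There is an integer $d=O(h\sqrt{\log h})$ such that every simple minor of $G$ has average degree at most $d$.*

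## 3 Merging Along a Tree

### 3.1 The Structure Theorem

A *merge sequence* is a sequence of partitions $\mathcal P_n,\dots,\mathcal P_1$ of $V$. The partition $\mathcal P_n$ consists of singletons, and $\mathcal P_j$ arises from $\mathcal P_{j+1}$ by merging two parts. The sequence has *width* at most $\Delta$ if, for every $j$, every non-singleton part has degree at most $\Delta$ in $G/\mathcal P_j$.

Let $T$ be a spanning tree with root $r$, and let $p(v)$ denote the parent of $v$. Give $r$ a dummy parent $\bot$, so that every vertex $v$ has a *parent edge* $\{v,p(v)\}$. A set $R\subseteq V$ is *cohesive* if the parent edges of its vertices form a connected graph. Subtrees are cohesive, and so are sets of siblings. A merge sequence is cohesive if all its parts are.

**Claim 3.1.** *If a labeling cuts at most $t$ edges of $T$, then a partition into cohesive sets has at most $t$ mixed parts.*

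*Proof.* Give $\bot$ the label of $r$. If no parent edge of a cohesive set is cut, the labeling is constant on that set. Different parts have disjoint sets of parent edges. ∎

A *vertical path* is a sequence $v_1,\dots,v_\ell$ with $p(v_{i+1})=v_i$ for all $i<\ell$. Its *top* is $v_1$. A partition of $V$ into vertical paths has *depth* at most $s$ if every root-to-leaf path of $T$ meets at most $s$ of them.

**Theorem 3.2 (Structure Theorem).** *Given $G$, $T$, and a partition into vertical paths of depth at most $s$, one can compute in polynomial time a cohesive merge sequence of width $h^{O(s)}$.*

The proof is in §5.

### 3.2 Reducing the Depth

We use the heavy–light decomposition [ST83]. At each non-leaf vertex of $T$, choose one child with a largest subtree and call the edge to it *heavy*. All other edges are *light*. The *level* of an edge is the number of light edges on the path from the root down to and including that edge. Levels lie in $\{0,\dots,\lfloor\log_2n\rfloor\}$, so there are at most $2n$ sets of levels.

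For a set $\Lambda$ of levels, obtain $G_\Lambda$ and $T_\Lambda$ by contracting all tree edges whose level is not in $\Lambda$. Then $h(G_\Lambda)\le h$. Labelings of $G_\Lambda$ correspond to the labelings of $G$ whose cut tree edges all have levels in $\Lambda$, and corresponding labelings cut the same edges.

**Lemma 3.3.** *The vertices of $T_\Lambda$ can be partitioned, in polynomial time, into vertical paths of depth at most $|\Lambda|+1$.*

*Proof.* Group the edges of $T$ into chains by putting each heavy edge not incident to the root in the chain of the edge just above it. Each chain is a downward path whose edges have the same level, so it is either contracted entirely or kept entirely. A root-to-leaf path meets at most one chain of each level.

Identify each non-root vertex of $T_\Lambda$ with its parent edge. The surviving chains then become vertical paths. Let the root form one more path. ∎

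## 4 The Algorithm

Throughout §§4.1–4.3, fix a multigraph $G$, a rooted spanning tree $T$, a cohesive merge sequence of width at most $\Delta$, and integers $k,t$ with $2\le k\le t+1$.

We also fix *tracked* edge sets $F_1=E(T),F_2,\dots,F_q$. The *type* of a labeling consists of the set of labels it uses and, for each $a\le q$, the number of edges of $F_a$ it cuts. These numbers are capped at $t+1$. There are at most $2^k(t+2)^q$ types.

**Lemma 4.1.** *In time $(\Delta t)^{O(t)}(t+2)^{O(q)}n^{O(1)}$ we can compute the following for every type that uses all $k$ labels and cuts at most $t$ edges of $T$: the minimum weight of a labeling of that type, and the number of labelings attaining it. These labelings can be listed in the same time per labeling.*

### 4.1 The Algorithm Description

Fix a depth-first preorder of $T$. A *state* is a triple $(j,U,\beta)$ satisfying two conditions.

- The set $U$ is a union of between $1$ and $t$ non-singleton parts of $\mathcal P_j$, and these parts form a connected set in $G/\mathcal P_j$.
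- The map $\beta:N(U)\to[k]$ gives equal labels to vertices in the same part of $\mathcal P_j$. When $N(U)$ is read in preorder, its value changes at most $2t$ times.

Each state *generates* some labelings of $U$, by the recursion below. Note that $j<n$ in every state.

> **Generate$(j,U,\beta)$**
>
> 1. Let $X\in\mathcal P_j$ be the union of the two parts $X',X''\in\mathcal P_{j+1}$ merged at this step. If $X\not\subseteq U$, generate the same labelings as $(j+1,U,\beta)$, and stop.
> 2. A *guess* gives each of $X',X''$ either a label or the mark "mixed". A singleton may not be marked mixed, and $X',X''$ may not receive the same label. For each guess:
>    - (a) Let $Z$ be the union of those of $X',X''$ that received a label.
>    - (b) Let $U_1,\dots,U_\ell$ be the vertex sets of the connected components formed in $G/\mathcal P_{j+1}$ by the parts inside $U\setminus Z$. Since $N(U_i)\subseteq N(U)\cup Z$, the map $\beta$ and the guess determine labels $\beta_i$ on $N(U_i)$.
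>    - (c) If some $(j+1,U_i,\beta_i)$ is not a state, discard the guess.
>    - (d) Otherwise generate every labeling that follows the guess on $Z$ and, on each $U_i$, equals a labeling generated by $(j+1,U_i,\beta_i)$.

The algorithm does not write these labelings down. For a labeling of $U$, define weight and type using the labels that appear on $U$ and the cut edges with at least one end in $U$, taking $\beta$ on $N(U)$. For each state the algorithm stores a *table*. It records, for every type, the minimum weight of a generated labeling and the number attaining that weight. Tables are computed by memoized recursion from the state $(1,V,\emptyset)$.

### 4.2 Correctness

**Claim 4.2.** *A labeling generated by $(j,U,\beta)$ makes every part of $\mathcal P_j$ inside $U$ mixed, and it is generated only once.*

*Proof.* We use downward induction on $j$. The case $X\not\subseteq U$ is immediate. Otherwise, all parts inside $U_1,\dots,U_\ell$ are mixed by induction. The part $X$ is mixed because either one of its halves is mixed or its halves have different labels. A half is mixed exactly when the guess marks it so. Hence the labeling determines the guess, and uniqueness follows by induction. ∎

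**Claim 4.3.** *Let $\varphi$ cut at most $t$ edges of $T$. Let $U$ be the union of a connected component of the mixed parts in $G/\mathcal P_j$. Then $(j,U,\varphi|_{N(U)})$ is a state, and it generates $\varphi|_U$.*

*Proof.* By Claim 3.1, $U$ consists of at most $t$ parts, and mixed parts are not singletons. The parts adjacent to $U$ are not mixed. A depth-first traversal uses each tree edge twice, so $\varphi$ changes value at most $2t$ times along the preorder, and also along any subsequence. Thus the triple is a state.

For the second assertion we again use downward induction. Splitting a part that is not mixed creates no mixed part. So if $X\not\subseteq U$, then $U$ is still a component of the mixed parts of $\mathcal P_{j+1}$. If $X\subseteq U$, take the guess that describes $\varphi$ on $X'$ and $X''$. This guess is allowed because $X$ is mixed, and each resulting $U_i$ is a component of the mixed parts of $\mathcal P_{j+1}$. In both cases the induction hypothesis applies. ∎

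It follows that $(1,V,\emptyset)$ generates every surjective labeling that cuts at most $t$ edges of $T$, exactly once. Since $E(T)$ is tracked, the table of this state contains the information required by Lemma 4.1.

It remains to check that tables can be combined. In step (d), an edge with an end in $U$ either has an end in exactly one $U_i$, or has both ends in $Z\cup N(U)$. In the latter case the labels of its ends are known. So weights add, label sets combine by union, and tracked numbers combine by capped addition.

We combine the tables of $U_1,\dots,U_\ell$ one at a time. For each pair of entries we add the weights and multiply the counts. For each resulting type we keep the least weight, summing the counts of ties. Different guesses are combined by this last rule as well.

To list the optimal labelings, store with each entry, including intermediate entries, all the ways in which its minimum is attained. Each optimal labeling corresponds to exactly one unfolding of these choices, and no unfolding reaches a dead end. A depth-first search therefore lists them in time polynomial in the size of the tables per labeling.

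### 4.3 Running Time

Fix $j$. A connected set of at most $t$ non-singleton parts is the vertex set of a walk with at most $2t$ steps through such parts. There are thus at most $n(\Delta+1)^{2t}$ choices for $U$.

At most $t\Delta$ parts meet $N(U)$. Pick one vertex of $N(U)$ from each. The map $\beta$ is determined by its values on these vertices, and those values change at most $2t$ times in preorder. This leaves at most $(t\Delta+1)^{2t}k^{2t+1}$ choices for $\beta$.

Each state has at most $(k+1)^2$ guesses, and each guess needs $O(t)$ combinations of tables with at most $2^k(t+2)^q$ entries. Counts have $O(n\log k)$ bits. Since $k\le t+1$, this proves Lemma 4.1. ∎

### 4.4 Finding and Listing Minimum Cuts

*Proof of Theorem 1.1.* Put $t=2k$ and compute $\mathcal T$ by Theorem 2.1. Consider every $T\in\mathcal T$ and every set $\Lambda$ of at most $t$ levels for which $G_\Lambda$ has at least $k$ vertices. Lemma 3.3 and Theorem 3.2 give a cohesive merge sequence for $(G_\Lambda,T_\Lambda)$ of width $\Delta=h^{O(t)}$. Apply Lemma 4.1 with $q=1$. There are polynomially many pairs $(T,\Lambda)$, and each takes time $h^{O(k^2)}n^{O(1)}$.

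Every labeling found gives a $k$-cut of $G$. Conversely, a minimum $k$-cut contains at most $t$ edges of some $T\in\mathcal T$. It is covered by the run in which $\Lambda$ is the set of levels of those edges. So the least weight found is $\lambda_k$.

To list all minimum $k$-cuts, list the labelings of weight $\lambda_k$ in every run and discard duplicates. Each run lists at most $k!\,N$ labelings. ∎

### 4.5 Counting Minimum Cuts

*Proof of Theorem 1.2.* Compute $\lambda_k$ by Theorem 1.1. Set
$$b=\lceil\log_2k\rceil,\qquad t=3k+4kb,\qquad z=\lceil(\log_2n)/b\rceil .$$
Let $x$ be the average of the incidence vectors of the trees in $\mathcal T$. Sample trees $T_1,\dots,T_z$ independently by Theorem 2.3.

Let $C$ be the edge set of a minimum $k$-cut. Then $\sum_{e\in C}x_e\le2k$, and so
$$\mathbb E\big[2^{|C\cap E(T_i)|}\big]=\sum_{F\subseteq C}\Pr[F\subseteq E(T_i)]\le\prod_{e\in C}(1+x_e)\le e^{2k}\le2^{3k}.$$
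By Markov's inequality, $C$ contains more than $t$ edges of $T_i$ with probability at most $2^{-4kb}$. This happens for all $i$ with probability at most $n^{-4k}$. By Theorem 2.2 and a union bound, with probability at least $1-n^{-2k}$ every minimum $k$-cut contains at most $t$ edges of some $T_i$. Assume this holds.

Charge each minimum $k$-cut to the pair $(i,\Lambda)$, where $i$ is the first such index and $\Lambda$ is the exact set of levels of the cut's edges in $T_i$. For each pair with $|\Lambda|\le t$, apply Lemma 4.1 to the graph and tree obtained from $T_i$ and $\Lambda$, as in §4.4. This time, also track the surviving edges of each of $T_1,\dots,T_{i-1}$, and the edges of $T_i$ at each level in $\Lambda$.

The type of a labeling now determines whether its cut is charged to $(i,\Lambda)$. Sum the counts of the types that are so charged and have minimum weight $\lambda_k$. Summing over all pairs and dividing by $k!$ gives the number of minimum $k$-cuts.

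Each run tracks $q\le z+t$ sets. Since $t+2\le8k^2\le2^{5b}$, we have $(t+2)^z\le2^{5b}n^5$. The total time is therefore $h^{O(t^2)}n^{O(1)}$, and $t=O(k\log k)$. ∎

## 5 The Structural Problem

This section proves Theorem 3.2 and does not depend on §4. Let $\mathcal Q$ be the given partition into vertical paths. Let $d$ be as in Theorem 2.4, and put $D=33d^2$.

A *fragment* is a nonempty proper subpath of a path in $\mathcal Q$. A set is *tidy* if it is a union of paths of $\mathcal Q$ together with at most one fragment. It is *whole* if it is a union of paths of $\mathcal Q$.

### 5.1 Warm-up: Following the Paths

We first ignore how the paths are attached to each other.

**Lemma 5.1.** *One can compute in polynomial time a merge sequence of width at most $D$ in which every part is tidy.*

*Proof.* We start from the singletons and proceed by moves, each consisting of one or more merges. Between moves, every part will induce a connected subgraph of $G$. The current quotient $H$ is then a minor of $G$.

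A merge never increases the degree of a part not involved in it. So it suffices to bound the degree of each part when it is created.

Call a part *small* if its degree in $H$ is at most $8d$, and *large* otherwise. Let $Y$ be the set of small whole parts, and let $X$ be the set of all other parts. The first two moves are as follows.

- **Move 1.** Merge two adjacent parts of $Y$.
- **Move 2.** Merge two small parts whose fragments are consecutive on the same path.

Each creates a connected tidy part of degree at most $16d$.

If Move 1 is unavailable, then $Y$ is independent in $H$. In that case define a graph $F$ on $X$, joining two parts if they are adjacent in $H$ or have a common neighbor in $Y$.

- **Move 3.** Take $x\in X$ that has degree at most $32d^2$ in $F$ and has a neighbor in $Y$. Merge all its neighbors in $Y$ together, one at a time. Then merge their union with $x$.

Since $Y$ is independent, every part created during Move 3 is adjacent only to $x$ or to neighbors of $x$ in $F$. Its degree is thus at most $32d^2+1\le D$. All these parts are tidy, and the final one is connected.

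Suppose that there are at least two parts and no move is available. As $H$ is connected and $Y$ is independent, $X$ is nonempty and every part in $Y$ has a neighbor in $X$.

Contract each part of $Y$ into a uniformly random neighbor. The resulting simple graph on $X$ is a minor of $G$, so its average degree is at most $d$. Each edge of $F$ appears in it with probability at least $2/(8d)$. Hence $F$ has average degree at most $4d^2$, and at most $|X|/8$ parts have degree more than $32d^2$ in $F$. Similarly, $H[X]$ has average degree at most $d$, so at most $|X|/8$ parts of $X$ have more than $8d$ neighbors in $X$.

Any other part of $X$ has no neighbor in $Y$, because Move 3 is unavailable, and is therefore small. So there are at most $|X|/4$ large parts.

Every small part in $X$ contains a fragment. Consider a path of $\mathcal Q$ that is split into two or more fragments. Since Move 2 is unavailable, no two consecutive fragments lie in small parts. So this path has at most twice as many fragments in small parts as in large parts. Each part contains at most one fragment, so $X$ has at most $2\cdot|X|/4$ small parts. Altogether $|X|\le 3|X|/4$, a contradiction.

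The moves therefore continue until one part remains. If $d$ is unknown, try $d=1,2,4,\dots$ until the process finishes. This at most doubles $d$. ∎

### 5.2 Proof of the Structure Theorem

Let $\mathcal P_n,\dots,\mathcal P_1$ be the sequence from Lemma 5.1. Its parts need not be cohesive, so we regroup them.

Fix one partition $\mathcal P$ in the sequence. Call a vertex *merged* if its part is not a singleton. Call it a *top* if it is the top of its path in $\mathcal Q$. We define two kinds of links between vertices.

- An **up-link** joins $v\ne r$ to $p(v)$ if they lie in the same part, or if $v$ is a top and both $v$ and $p(v)$ are merged.
- A **side-link** joins two distinct tops that have the same parent and lie in the same part.

The *classes* of $\mathcal P$ are the connected components of the links. Let $\mathcal P^*$ be the partition into classes. Three facts are immediate from the definition.

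1. Every class is cohesive, because the parent edges of two linked vertices share an endpoint.
2. Links persist when parts are merged, so $\mathcal P_j^*$ is a coarsening of $\mathcal P_{j+1}^*$.
3. Only merged vertices have links. The partition $\mathcal P_n^*$ consists of singletons, and $\mathcal P_1^*=\{V\}$.

The next lemma says that parts and classes overlap sparsely.

**Lemma 5.2.** *Every non-singleton class meets at most $D^s$ parts, none of them a singleton. Every part meets at most $(D+2)D^s$ classes.*

*Proof.* A *head* is a vertex with no up-link to its parent. Following up-links from any vertex leads to a unique head.

Suppose two vertices are side-linked. They are tops with the same part and the same parent, so either both have up-links to that parent or both are heads. It follows that all heads of a class lie in a single part, which we call the *home* of the class.

Follow the up-links from a merged vertex $v$ to its head. The current part can change only when we step from a top to its parent. This happens at most $s-1$ times, by the depth bound. Each change is between non-singleton parts that are adjacent in $G/\mathcal P$. So the part of $v$ is joined to the home of its class by a walk of at most $s-1$ steps through non-singleton parts. From any given part, such walks reach at most $1+D+\dots+D^{s-1}\le D^s$ parts. This proves the first assertion.

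For the second assertion, it now suffices to show that a non-singleton part $A$ is the home of at most $D+2$ classes. A head $v\in A$ is of one of three kinds.

- It is the root.
- It is not a top. Then $p(v)$ lies on the same path but outside $A$, so $v$ is the first vertex of the fragment of $A$. There is at most one such head.
- It is a top other than the root. Then $\{p(v)\}$ is a singleton part adjacent to $A$, and there are at most $D$ such parts. Heads of this kind with the same parent are side-linked, so they account for at most $D$ classes.

Finally, a singleton part meets exactly one class. ∎

*Proof of Theorem 3.2.* We pass from $\mathcal P_{j+1}^*$ to $\mathcal P_j^*$ by merging two sets at a time. Suppose a class of $\mathcal P_j^*$ is currently divided into several cohesive sets. The parent edges of the class form a connected graph, so two of these sets have parent edges with a common endpoint. Their union is cohesive, and we merge them. Doing this for $j=n-1,\dots,1$ produces a cohesive merge sequence.

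To bound its width, consider a non-singleton set $R$ in a partition between $\mathcal P_{j+1}^*$ and $\mathcal P_j^*$. It lies inside a non-singleton class of $\mathcal P_j^*$. By Lemma 5.2, it is covered by at most $D^s$ non-singleton parts of $\mathcal P_j$, each of which has at most $D$ neighbors.

Hence $N(R)$ meets at most $(D+1)D^s$ parts of $\mathcal P_j$, and at most twice as many parts of $\mathcal P_{j+1}$. Applying Lemma 5.2 to $\mathcal P_{j+1}$, the number of classes of $\mathcal P_{j+1}^*$ that meet $N(R)$ is at most
$$2(D+1)(D+2)D^{2s}\le D^{2s+3}.$$
The current partition is a coarsening of $\mathcal P_{j+1}^*$, so this also bounds the degree of $R$. Since $D=O(h^2\log h)$, the width is $h^{O(s)}$. All steps take polynomial time. ∎

## Appendix A: Proof of Corollary 1.3

**Statement (1).** Write the running time in Theorem 1.1 as $h^{ck^2}n^{O(1)}$. For every $k$ there is an $n_0(k)$ such that $h_{\mathcal C}(n)\le n^{1/(ck^2)}$ for all $n\ge n_0(k)$. Hence $h^{ck^2}\le n+n_0(k)^{ck^2}$ on $\mathcal C$, and the running time has the form $f(k)n^{O(1)}$.

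**Statement (2).** Downey et al. [DEF+03] give a polynomial-time parameterized reduction from Clique to unweighted $k$-Cut. Let $H$ be a simple graph on vertex set $[N]$, with $2\le k\le N$. Let $G$ be a connected graph with a given $K_N$ minor. We show how to encode $H$ in the weights of $G$.

Enlarge the branch sets of the minor to a partition $B_1,\dots,B_N$ of $V(G)$ into connected, pairwise adjacent sets. Put $M=|E(G)|+1$, and assign weights as follows.

- Each edge inside a branch set has weight $MN^2$.
- For each edge $ij$ of $H$, one edge between $B_i$ and $B_j$ has weight $M$.
- Every other edge has weight $1$.

A $k$-cut of $H$ with $a$ edges corresponds to a $k$-cut of $G$ with weight in $[Ma,Ma+M-1]$. A cut that splits a branch set has weight at least $MN^2$, which exceeds all of these. Therefore
$$\lambda_k(H)=\lfloor\lambda_k(G)/M\rfloor .$$

If $h_{\mathcal C}(n)$ is not $n^{o(1)}$, then for some $\varepsilon>0$ there are arbitrarily large $G\in\mathcal C$ with $h(G)\ge|V(G)|^\varepsilon$. Each such graph, together with its clique minor, serves as polynomial advice for all instances $H$ with at most $h(G)$ vertices. This gives the first assertion. If the graphs and their minors can be constructed in polynomial time, no advice is needed, and the problem is W[1]-hard.

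Finally, a minor-closed class either has bounded Hadwiger number or contains every complete graph. For maximum degree three, replace each vertex of $K_N$ by a path with one vertex per incident edge. The resulting graph has $O(N^2)$ vertices and a $K_N$ minor. ∎
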